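\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{splemm}{Lemma}
\renewcommand{\thesplemm}{\Alph{splemm}}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\BS}{\mathfrak{Bs}}
\DeclareMathOperator{\sha}{Sha}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{A Tsfasman--Vl\u{a}du\c{t} form of the Brauer--Siegel theorem\\ for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --} Fix a finite field $\F_q$ of odd characteristic. We show that every real number close enough to $1$, on either side, is a limit of Brauer--Siegel ratios of elliptic curves over function fields with constant field $\F_q$. The curves have rank $0$ and good reduction everywhere, and the limit is exactly the sum of local terms predicted by Kunyavski\u{\i} and Tsfasman. For a fixed constant elliptic curve, we construct asymptotically good families in which their formula holds up to an arbitrarily small multiple of the density of rational places. We also exhibit twists over $\F_q(t)$ whose Tate--Shafarevich groups are unusually small. All results are unconditional.

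\medskip
\noindent{\it Math. Subj. Classification:} 11G05, 11G20, 11G40, 11M38, 14G10.

\section*{Introduction}
\setcounter{section}{1}

For number fields of bounded degree, the logarithm of the class number times the regulator is asymptotic to $\log\sqrt{|\Delta|}$, where $\Delta$ is the discriminant. Tsfasman and Vl\u{a}du\c{t} \cite{TV} found that this theorem of Brauer and Siegel needs a correction in families of global fields with many small primes. There the ratio of the two sides tends to $1$ plus a sum of local terms.

Let $K$ be a function field of genus $g$ with constant field $\F_q$. Let $\Ec/K$ be an elliptic curve with finite Tate--Shafarevich group and exponential differential height $H(\Ec/K)$. Its \emph{Brauer--Siegel ratio} is
\[
\BS(\Ec/K):=\frac{\log\big(|\sha(\Ec/K)|\cdot\Reg(\Ec/K)\big)}{\log\big(q^{g}\,H(\Ec/K)\big)} .
\]
For fixed $K$ the factor $q^g$ is immaterial, and this is the ratio of Hindry and Pacheco \cite{HP}. Its limit has been computed for several families of elliptic curves: one in \cite{HP}, the Legendre curves in Griffon's work \cite{Gr}, and more in \cite{Ul,GU}. In each case it equals $1$.

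Two kinds of departure from $1$ have been predicted. Over a fixed $K$, Hindry and Pacheco conjecture that the lower limit is $0$. For varying $K$, Kunyavski\u{\i} and Tsfasman \cite{KT} proposed a correction in the manner of \cite{TV}. Write $B_d(K)$ for the number of places of degree $d$. A family $(K_i)$ with genera $g_i\to\infty$ is \emph{asymptotically exact} if all the limits $\beta_d=\lim B_d(K_i)/g_i$ exist, and \emph{asymptotically good} if moreover one of them is positive. For an elliptic curve $E/\F_q$, the proposed formula is
\begin{equation}\label{eq.KT}
\lim_{i\to\infty}\BS(E/K_i)=1-\sum_{d\ge1}\beta_d\,\log_q\frac{|E(\F_{q^d})|}{q^d}.
\end{equation}
Kunyavski\u{\i} and Tsfasman single out isotrivial curves as the next case to consider. For curves $\Ec_i/K_i$ with good reduction everywhere, the same local terms give the prediction
\begin{equation}\label{eq.KT2}
\lim_{i\to\infty}\BS(\Ec_i/K_i)=1-\sum_{d\ge1}\ \lim_{i\to\infty}\frac1{g_i}\sum_{\deg w=d}\log_q\frac{|\Ec_i(\F_w)|}{q^d},
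\end{equation}
where $w$ runs over places of $K_i$.

Formula \eqref{eq.KT} is stated as a theorem in \cite{KT}, but the argument passes to the limit in an Euler product on the critical line. This step gives only the upper bound; see Zykin \cite{Zy}. The upper bound can force the ratio to stay below $1$, but it determines no limit. A matching lower bound has to exclude zeros exponentially close to the central point. To our knowledge this has not been done for any asymptotically good family, and no limit greater than $1$ was known. Our main result is the following.

\begin{theo}\label{th.main}
Let $\F_q$ be a finite field of odd characteristic.
\begin{enumerate}
\item[(1)] Let $E/\F_q$ be an elliptic curve, and $(F_i)$ an asymptotically exact family with $\beta_1>0$. After passing to a subfamily, there are quadratic extensions $K_i/F_i$, forming an asymptotically good family, and quadratic twists $\Ec_i/K_i$ of $E$ with the following properties. Each $\Ec_i$ has good reduction everywhere, rank $0$ and finite Tate--Shafarevich group, and \eqref{eq.KT2} holds.
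\item[(2)] There is $\delta>0$, depending only on $q$, such that every $\lambda$ with $0<|\lambda-1|\le\delta$ is the limit in \eqref{eq.KT2} for such a sequence. Thus
\[
|\sha(\Ec_i/K_i)|=q^{(\lambda+o(1))\,g(K_i)}\qquad(\text{as } i\to\infty).
\]
\end{enumerate}
\end{theo}

In particular, a Lang-type bound $|\sha|\cdot\Reg\ll_{q,\varepsilon}(q^gH)^{1+\varepsilon}$ cannot hold uniformly in $K$. This failure already occurs for a single constant curve, by our second result.

\begin{theo}\label{th.const}
Let $q$ be odd, $E/\F_q$ an elliptic curve, and $\varepsilon>0$. There is an asymptotically exact family $(K_i)$ with $\beta_1>0$ along which $\BS(E/K_i)$ converges, and the limit is within $\varepsilon\beta_1$ both of the right-hand side of \eqref{eq.KT} and of
\[
1-\beta_1\log_q\big(|E(\F_q)|/q\big).
\]
If $|E(\F_q)|<q$ (resp.\ $|E(\F_q)|>q$), then every $\lambda>1$ (resp.\ $\lambda<1$) close enough to $1$ is the limit of $\BS(E/K_i)$ along some asymptotically good family.
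\end{theo}

We do not obtain \eqref{eq.KT} exactly for constant curves. Nor do we settle the conjecture of Hindry and Pacheco, since the field varies in both theorems. Over a fixed field we prove only the following weaker statement, which concerns the twists they proposed as candidates.

\begin{theo}\label{th.fixed}
Let $q$ be odd and $E/\F_q$ an ordinary elliptic curve. There is a sequence of quadratic twists $\Ec$ of $E$ over $\F_q(t)$, of rank $0$ and with $h:=\log_qH(\Ec/\F_q(t))\to\infty$, such that
\[
\BS(\Ec/\F_q(t))\le 1-(2+o(1))\,\frac{\log\log h}{\log h}.
\]
\end{theo}

Here is how the proofs are arranged. Section \ref{sec.twists} uses the Birch and Swinnerton-Dyer formula to pass to values of quadratic $L$-functions on the critical line. Section \ref{sec.upper} bounds these from above by a short Euler product. The main technical result is Theorem \ref{th.tech}, in section \ref{sec.lower}. It says that every field of large genus $g$ with a rational place has a quadratic character of conductor degree $O(g)$ for which the upper bound is attained up to a factor $e^{o(g)}$. The conductor must be this small, since otherwise the density of small places would tend to $0$ in the resulting extension.

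We find the character by computing a first moment over prime conductors, uniformly in the base field. Such moments go back to Jutila \cite{Ju} over $\mathbb{Q}$ and to Andrade and Keating \cite{AK} over $\F_q(t)$. Dividing by a short Euler product before averaging is also a familiar device; see for instance \cite{AS}. Here that product may be exponentially large or small in $g$, and the two main terms of the moment may cancel. We avoid the cancellation by comparing two consecutive conductor degrees.

The zeta function of the base field remains uncontrolled. In section \ref{sec.conclu} we remove it from the problem by genus theory, which gives Theorem \ref{th.main}, or make its share small by iteration, which gives Theorem \ref{th.const}. The same section contains the short proof of Theorem \ref{th.fixed}.

\paragraph{Notations}
Function fields have exact constant field $\F_q$. For such a field $K$ we put $N_j=\sum_{d\mid j}dB_d$, and write its zeta function as $Z_K(T)=P_K(T)/((1-T)(1-qT))$. The residue field of a place $v$ is $\F_v$, and $d_v=\deg v$. Constants $c_1,c_2,\dots$, and those implied by $O(\cdot)$ and $\ll$, depend only on $q$.

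\section{Twists of a constant elliptic curve}\label{sec.twists}

\begin{center}
\emph{From now on $q$ is odd, and $E/\F_q$ is an elliptic curve with Frobenius eigenvalues $\alpha,\bar\alpha$.}
\end{center}
We put $u=\alpha^{-1}$ and $z=qu^2$, so that $|u|=q^{-1/2}$, $|z|=1$ and $z\bar u=u$.

\subsection{$L$-functions}

Let $K$ have genus $g$. A quadratic character $\chi$ of $K$ is \emph{geometric} if the quadratic extension $K'/K$ that it defines has constant field $\F_q$. This is automatic when $\chi$ is ramified. Suppose that $\chi$ is geometric with conductor of degree $n$, and put $D=g-1+n/2$. Summing over effective divisors,
\[
L(\chi,T)=\sum_{\ga}\chi(\ga)T^{\deg\ga}=\sum_j a_j(\chi)T^j=P_{K'}(T)/P_K(T)
\]
is a polynomial of degree $2D$. Its inverse roots have modulus $\sqrt q$, and $a_{2D-j}=q^{D-j}a_j$. Hence
\begin{equation}\label{eq.afe}
L(\chi,u)=\Lambda_D(\chi),\qquad\text{where}\quad \Lambda_D(\chi):=\sum_{j\le D}a_j(\chi)u^j+z^D\sum_{j<D}a_j(\chi)\bar u^j .
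\end{equation}

The twist $E^\chi/K$ has $L$-function $L(\chi,\alpha T)L(\chi,\bar\alpha T)$, whose value at $T=q^{-1}$ is $|L(\chi,u)|^2$. Its reduction is of type $\mathrm{I}_0^*$ where $\chi$ ramifies and good elsewhere, so $H(E^\chi/K)=q^{n/2}$. At a good place,
\begin{equation}\label{eq.local}
|E^\chi(\F_v)|/q^{d_v}=|1-\chi(v)u^{d_v}|^2 .
\end{equation}

\subsection{The BSD formula and consequences}

If the $L$-function of an elliptic curve over $K$ does not vanish at $T=q^{-1}$, then the curve has rank $0$, its Tate--Shafarevich group is finite, and the Birch and Swinnerton-Dyer formula holds (see \cite{KaT} and \cite[\S2.1]{Ul}). The torsion subgroup of $E^\chi(K)$ is $E(\F_q)[2]$. So, when $L(\chi,u)\ne0$,
\begin{equation}\label{eq.bsd}
\tau\cdot|\sha(E^\chi/K)|=|E(\F_q)[2]|^2\cdot q^{\,g-1+n/2}\cdot|L(\chi,u)|^2 .
\end{equation}
Here $\tau\ge1$ is the product of the local Tamagawa numbers, and $\tau=1$ if $\chi$ is unramified.

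For the constant curve, let $P_K^*=\prod_{\omega\neq\alpha}(1-\omega u)$, where $\omega$ runs over the inverse roots of $P_K$ with multiplicity. Milne \cite[Thm.~3]{Mi} proved that $\sha(E/K)$ is finite and that
\begin{equation}\label{eq.milne}
|\sha(E/K)|\cdot\Reg(E/K)=q^{g}\,|P_K^*|^2 .
\end{equation}
The product $\prod_{\omega\ne\alpha}(\alpha-\omega)\prod_{\omega\ne\bar\alpha}(\bar\alpha-\omega)$ is a nonzero rational integer, so $q^{-g}\le|P_K^*|\le 4^g$. In particular $\BS(E/K)$ is bounded for $g\ge1$. If $L(\chi,u)\ne0$, we also have
\begin{equation}\label{eq.mult}
P_{K'}^*=P_K^*\cdot L(\chi,u).
\end{equation}

\subsection{Places of small degree}

For $\chi$ trivial or quadratic, put $s_j(\chi)=\sum_{d_v\mid j}d_v\,\chi(v)^{j/d_v}$. Thus $|s_j(\chi)|\le s_j(1)=N_j$. Part (a) of the next lemma is the argument of Drinfeld and Vl\u{a}du\c{t} \cite{DV}.

\begin{lemm}\label{lem.small}
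Let $m$ be an integer with $1\le m\le\log_q g$.
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{j\le m}N_jq^{-j/2}\le6g$.
\item[(b)] For every $R\ge1$, $\displaystyle\sum_{R\le d_v\le m}q^{-d_v/2}\le6g/R$.
\item[(c)] For $\chi$ trivial or quadratic and $|T|\le q^{-1/2}$,
\[
-\sum_{d_v\le m}\log\big(1-\chi(v)T^{d_v}\big)=\sum_{j\le m}s_j(\chi)\frac{T^j}{j}+O(gq^{-m/4}).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Write the $2g$ inverse roots of $P_K$ as $\sqrt q\,e^{i\theta}$, so that $N_jq^{-j/2}=q^{j/2}+q^{-j/2}-\sum_\theta\cos j\theta$. The Fej\'er kernel $1+2\sum_{1\le j<2m}(1-\frac j{2m})\cos j\theta$ is nonnegative. Summing it over $\theta$ gives
\[
\frac12\sum_{j\le m}N_jq^{-j/2}\le\sum_{j<2m}\Big(1-\frac{j}{2m}\Big)N_jq^{-j/2}\le g+\frac{q^m+1}{\sqrt q-1}\le g+2q^m\le 3g .
\]
This is (a), and (b) follows because $dB_d\le N_d$.

For (c), expand each logarithm. The terms $\chi(v)^kT^{kd_v}/k$ with $kd_v\le m$ make up the sum on the right. In the other terms $k\ge2$ and $(k-1)d_v>m/2$. So each $v$ contributes $O(q^{-d_v/2}q^{-m/4})$ to the error, and we apply (b).
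\end{proof}

By (a), the series $\sum_d\beta_dq^{-d/2}$ converges for every asymptotically exact family. The series in \eqref{eq.KT} and \eqref{eq.KT2} therefore converge absolutely.

\section{Upper bound on the special value}\label{sec.upper}

In this section and the next, $K$ has genus $g$ and $m$ is an integer with $3\le m\le\log_qg$. We put
\[
M(\chi)=\prod_{d_v\le m}\big(1-\chi(v)u^{d_v}\big).
\]
The following is a quantitative form of the known upper bound (compare \cite{Zy} and \cite[Thm.~7.5]{HP}). We include the proof because we need uniformity in $K$ and $\chi$.

\begin{prop}\label{prop.upper}
For every geometric quadratic character $\chi$ of $K$ with conductor of degree $n$,
\[
|L(\chi,u)M(\chi)|\le\exp\Big(c_1(g+n)\frac{\log m}{m}\Big).
\]
\end{prop}

\begin{proof}
Let $r=1-(\log m)/m$. For $|\zeta|=1$ we have $|1-r\zeta|^2=(1-r)^2+r|1-\zeta|^2\ge r|1-\zeta|^2$. Applied to the $2D$ linear factors of $L(\chi,T)$, this gives $|L(\chi,u)|\le r^{-D}|L(\chi,ru)|$. Next,
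\[
\log|L(\chi,ru)|=\re\sum_{j\ge1}s_j(\chi)\frac{(ru)^j}{j}.
\]
Since $|s_j(\chi)|\le2Dq^{j/2}$ and $r^m\le1/m$, the terms with $j>m$ contribute $O(D/m)$. In the other terms, replacing $ru$ by $u$ changes the sum by at most $(1-r)\sum_{j\le m}N_jq^{-j/2}\le 6g(1-r)$. By Lemma \ref{lem.small}(c), what remains is $-\log|M(\chi)|+O(gq^{-m/4})$. All these errors, as well as $D\log(1/r)$, are $O((g+n)(\log m)/m)$.
\end{proof}

\section{Lower bound on the special value}\label{sec.lower}

We now show that Proposition \ref{prop.upper} is attained by a character whose behaviour at small places is under control.

\begin{theo}\label{th.tech}
There is a constant $C$, depending only on $q$, with the following property. Let $K$ be a field of genus $g$ with a place of degree $1$. Let $3\le m\le\log_qg$, and let $n_0\ge Cg$ be even. Then $K$ has a quadratic character $\chi$, whose conductor is a single place of degree $n\in\{n_0,n_0+2\}$, such that
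\begin{enumerate}
\item[(i)] $\chi(v)=1$ for all places $v$ of degree $1$;
\item[(ii)] $\displaystyle Y(\chi):=\sum_{d=2}^mq^{-d/2}\Big|\sum_{d_v=d}\chi(v)\Big|\ll n\Big(\frac{\log m}{m}\Big)^{1/2}$;
\item[(iii)] $L(\chi,u)\ne0$, and $\displaystyle\big|\log|L(\chi,u)M(\chi)|\big|\ll n\,\frac{\log m}{m}$.
\end{enumerate}
\end{theo}

\subsection{Proof of Theorem \ref{th.tech}}

Throughout, $C$ is taken sufficiently large. No implied constant depends on it.

Fix a place $\infty$ of degree $1$ and a uniformizer $\varpi$ at $\infty$. Call $f\in K^\times$ \emph{monic} if $f\varpi^{-\ord_\infty f}$ takes the value $1$ at $\infty$. Let $n\ge Cg$ be even. If a place $P$ of degree $n$ is linearly equivalent to $n\infty$, let $f_P$ be the monic function with divisor $P-n\infty$, and let $\chi_P$ be the character of $K(\sqrt{f_P})/K$. It has conductor $P$, and $\chi_P(\infty)=1$. Let $\Xc_n$ be the set of these characters, and write $\langle\,\cdot\,\rangle_n$ for the average over $\Xc_n$.

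We compare $\Xc_n$ with a random model. Put $X(\infty)=1$, let the $X(v)$ for $v\ne\infty$ be independent uniform signs, and extend $X$ multiplicatively to divisors. A \emph{test function} is a finite sum $\Theta(\chi)=\sum_\ga\theta_\ga\chi(\ga)$ over effective divisors of degree at most $n^2$, supported on places of degree less than $n$. We put $\|\Theta\|=\sum_\ga|\theta_\ga|$. This norm is submultiplicative.

\begin{splemm}\label{lem.A}
The set $\Xc_n$ is nonempty, and every test function $\Theta$ satisfies
\[
\big|\langle\Theta\rangle_n-\EE\,\Theta(X)\big|\le e^{O(g)}\,n^2q^{-n/2}\,\|\Theta\| .
\]
\end{splemm}

This lemma and the next two are proved in the following subsections. To impose condition (i) we use the weight
\[
W(\chi)=\prod_{d_v=1,\ v\ne\infty}\big(1+\chi(v)\big)\ \ge0 .
\]
On $\Xc_n$ it vanishes unless (i) holds, and $\EE\,W(X)=1$.

By Lemma \ref{lem.small}, both $\|W\|$ and $\|M\|$ are $e^{O(g)}$, and $\sum_{d_v\le m}d_v\le6g^{3/2}$. Also $D=g-1+n/2<n$. Hence $W$ and $WM\Lambda_D$ are test functions. The number of effective divisors of degree $j$ is the $j$-th coefficient of $Z_K$, so it is at most $\frac32(1+q^{-1/2})^{2g}q^j$. This gives $\|\Lambda_D\|\le e^{O(g)}q^{n/4}$. From Lemma \ref{lem.A} and \eqref{eq.afe} we obtain $\langle W\rangle_n\le2$ and
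\begin{equation}\label{eq.moment}
\big|\big\langle W(\chi)M(\chi)L(\chi,u)\big\rangle_n-\mu_D\big|\le e^{O(g)}n^2q^{-n/4},
\qquad \mu_D:=\EE\big[W(X)M(X)\Lambda_D(X)\big].
\end{equation}

The two halves of $\Lambda_D$ may cancel in $\mu_D$, but they cannot do so for two consecutive values of $D$.

\begin{splemm}\label{lem.B}
There is a complex number $\phi\ne0$, independent of $D$, such that $\big|\log|\phi|\big|\ll g/m$ and
\[
|\mu_{D+1}-z\mu_D-\phi|\le e^{O(g)}q^{-D/4}\qquad\text{for all }D\ge1 .
\]
\end{splemm}

Apply this with $D=g-1+n_0/2$. As $|\phi|\ge e^{-O(g)}$ and $C$ is large, the errors in Lemma \ref{lem.B} and in \eqref{eq.moment} are at most $|\phi|/10$. One of $|\mu_D|$ and $|\mu_{D+1}|$ is therefore at least $9|\phi|/20$. For the corresponding $n\in\{n_0,n_0+2\}$,
\begin{equation}\label{eq.big}
\big|\big\langle W(\chi)M(\chi)L(\chi,u)\big\rangle_n\big|\ge|\phi|/4\ge e^{-c_2g/m}.
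\end{equation}
It remains to discard the characters which violate (ii).

\begin{splemm}\label{lem.C}
For every $y>0$ we have $\langle W\cdot\mathbf{1}_{Y>y}\rangle_n\le2^m\exp\big(-y^2/(12g)\big)$.
\end{splemm}

Take $y=c_3\,(gn(\log m)/m)^{1/2}$. By Lemma \ref{lem.C} and Proposition \ref{prop.upper}, the characters with $Y(\chi)>y$ contribute to the average in \eqref{eq.big} at most
\[
2^m\exp\Big(\big(2c_1-c_3^2/12\big)\,n\,\frac{\log m}{m}\Big).
\]
Since $m^2\le q^m\le g\le n$, this is at most $\frac12e^{-c_2g/m}$ when $c_3$ is large. As $\langle W\rangle_n\le2$, some $\chi\in\Xc_n$ must satisfy
\[
W(\chi)\ne0,\qquad Y(\chi)\le y,\qquad |L(\chi,u)M(\chi)|\ge\tfrac14e^{-c_2g/m}.
\]
This gives (i), (ii) and the lower bound in (iii). The upper bound in (iii) is Proposition \ref{prop.upper}. \qed

\subsection{Proof of the equidistribution Lemma}

\begin{proof}[Proof of Lemma \ref{lem.A}]
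Let $A$ be the ring of functions regular away from $\infty$. Its class number is $h_K=P_K(1)\le(1+\sqrt q)^{2g}$. Since $A^\times=\F_q^\times$, each principal fractional ideal has exactly one monic generator.

Let $\Sigma$ be a finite set of places of degree less than $n$, not containing $\infty$, and regard it also as a divisor. Let $G_\Sigma$ be the group of fractional ideals of $A$ prime to $\Sigma$, modulo the principal ones whose monic generator is congruent to $1$ at every $v\in\Sigma$. The principal classes form a subgroup of index $h_K$. By weak approximation, reduction of the monic generator identifies this subgroup with $\prod_{v\in\Sigma}\F_v^\times$. Let $\psi$ be the product of the quadratic characters of the factors $\F_v^\times$. It is nontrivial unless $\Sigma$ is empty, and it has $h_K$ extensions $\Psi$ to $G_\Sigma$. For a place $P$ of degree $n$,
\[
\frac1{h_K}\sum_\Psi\Psi(P)=
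\begin{cases}\psi(f_P)=\chi_P(\Sigma)&\text{if }P\sim n\infty,\\ 0&\text{otherwise.}\end{cases}
\]

Each $\Psi$ is an id\`ele class character of finite order, with conductor dividing $\Sigma+\infty$. It is trivial on the id\`ele $\varpi$ placed at $\infty$, which has degree $1$. So a nontrivial $\Psi$ does not factor through the degree. By Weil's theorem \cite[Ch.~9]{Ro}, its $L$-function is then a polynomial of degree at most $2g-1+\deg\Sigma$, with inverse roots of modulus $\sqrt q$. Moreover
\[
\sum_{d\mid n,\ d<n}dB_d\le\sum_{d\le n/2}N_d\ll gq^{n/2}.
\]
Hence $n\sum_{\deg P=n}\Psi(P)\ll(g+\deg\Sigma)q^{n/2}$ for $\Psi\neq1$, while the same sum is $q^n+O(gq^{n/2})$ for $\Psi=1$. Averaging over $\Psi$, we find
\[
n\sum_{\chi\in\Xc_n}\chi(\Sigma)=\mathbf{1}_{\Sigma=\varnothing}\,\frac{q^n}{h_K}+O\big((g+\deg\Sigma)\,q^{n/2}\big).
\]
For $C$ large, it follows that $n|\Xc_n|\ge q^n/(2h_K)$, and that $\langle\chi(\Sigma)\rangle_n\ll h_K(g+\deg\Sigma)q^{-n/2}$ when $\Sigma\ne\varnothing$.

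Now let $\ga$ occur in a test function, and let $\Sigma$ consist of the places other than $\infty$ which have odd multiplicity in $\ga$. Then $\chi(\ga)=\chi(\Sigma)$ on $\Xc_n$, while $\EE X(\ga)=\mathbf{1}_{\Sigma=\varnothing}$ and $\deg\Sigma\le n^2$. Summing over $\ga$ proves the lemma.
\end{proof}

\subsection{Proof of the Lemmas on the random model}

\begin{proof}[Proof of Lemma \ref{lem.B}]
Put $F_j=\EE[W(X)M(X)a_j(X)]$ and $F(T)=\sum_jF_jT^j$. By independence, $F(T)$ is a product of local factors. At a place of degree $d$ the factor is
\[
\frac{1-u}{1-T}\quad(d=1),\qquad\frac{1-(uT)^d}{1-T^{2d}}\quad(2\le d\le m),\qquad\frac1{1-T^{2d}}\quad(d>m).
\]
Thus $F(T)=G(T)Z_K(T^2)$, where $G$ is the polynomial
\[
G(T)=\big((1-u)(1+T)\big)^{B_1}\prod_{2\le d_v\le m}\big(1-(uT)^{d_v}\big).
\]
Define
\[
\Phi(T)=\sum_j\Phi_jT^j:=(1-qT^2)F(T)=G(T)\,\frac{P_K(T^2)}{1-T^2},\qquad \phi:=\Phi(u).
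\]
Using $z^{D+1}\bar u^D=zu^D$, and then $z=qu^2$, we obtain the exact identity
\[
\mu_{D+1}-z\mu_D=\sum_{j\le D+1}F_ju^j-z\sum_{j\le D-1}F_ju^j=\sum_{j\le D+1}\Phi_ju^j .
\]
The function $\Phi$ is holomorphic for $|T|<1$. On the circle $|T|=q^{-1/4}$ we have $|P_K(T^2)|\le4^g$, and $|G(T)|\le e^{O(g)}$ by Lemma \ref{lem.small}(b). Cauchy's inequality gives $|\Phi_ju^j|\le e^{O(g)}q^{-j/4}$, which yields the stated error term.

To estimate $\phi$, note that $G(u)=\prod_{d_v\le m}(1-u^{2d_v})$. By Lemma \ref{lem.small}(c),
\[
\log|G(u)|=-\re\sum_{j\le m}N_j\frac{u^{2j}}j+O(gq^{-m/4}).
\]
On the other hand $|u^2|=q^{-1}$ and $|N_j-q^j|\le(2g+1)q^{j/2}$, so that
\[
\log\Big|\frac{P_K(u^2)}{1-u^2}\Big|=\re\sum_{j\ge1}(N_j-q^j)\frac{u^{2j}}j=\re\sum_{j\le m}N_j\frac{u^{2j}}j+O(\log m+gq^{-m/2}).
\]
The main terms cancel, and $\big|\log|\phi|\big|\ll\log m+gq^{-m/4}\ll g/m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.C}]
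By Lemma \ref{lem.small}(b) we always have $Y\le6g$, so we may assume that $s:=y/(6g)\le1$. For signs $\sigma=(\sigma_2,\dots,\sigma_m)$, put
\[
Y_\sigma(\chi)=\sum_{2\le d_v\le m}\sigma_{d_v}q^{-d_v/2}\chi(v).
\]
Then $Y=\max_\sigma Y_\sigma$. The function
\[
We^{sY_\sigma}=W\prod_{2\le d_v\le m}\Big(\cosh(sq^{-d_v/2})+\sigma_{d_v}\chi(v)\sinh(sq^{-d_v/2})\Big)
\]
is a test function of norm $e^{O(g)}$. As $\cosh x\le e^{x^2/2}$, its expectation in the model is at most $e^{3gs^2}$. Lemma \ref{lem.A} gives $\langle We^{sY_\sigma}\rangle_n\le2e^{3gs^2}$, whence
\[
\langle W\cdot\mathbf{1}_{Y_\sigma>y}\rangle_n\le2e^{3gs^2-sy}=2e^{-y^2/(12g)} .
\]
We conclude by summing over the $2^{m-1}$ choices of $\sigma$.
\end{proof}

\section{Conclusion}\label{sec.conclu}

Put
\[
e_d=\log_q|1-u^d|^2=\log_q\big(|E(\F_{q^d})|/q^d\big),
\]
so that $e_d\ll q^{-d/2}$. Let $(F_i)$ be an asymptotically exact family with genera $g_i$ and with $\beta_1>0$, and fix a real number $x\ge C$. For $i$ large, apply Theorem \ref{th.tech} to $F_i$, with $m=\lfloor\log_qg_i\rfloor$ and with an admissible $n_0=xg_i+O(1)$. Call the resulting character $\chi_i$.

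By (ii), for fixed $d\ge2$, each of the values $\pm1$ is taken by $\chi_i$ at $(\beta_d/2+o(1))g_i$ places of degree $d$. By Lemma \ref{lem.small}(b), the places of degree at least $R$ contribute $O(g_i/R)$ to $\log|M(\chi_i)|$. We use (i) and (iii), let $i\to\infty$, and then let $R\to\infty$. This gives
\begin{equation}\label{eq.gamma}
\lim_{i\to\infty}\frac{\log_q|L(\chi_i,u)|^2}{g_i}=\gamma:=-\beta_1e_1-\frac12\sum_{d\ge2}\beta_de_{2d}.
\end{equation}
Note that $\gamma$ does not depend on $x$.

\subsection{Proof of Theorem \ref{th.const}}

Suppose in addition that $\BS(E/F_i)$ converges, say to $1+b$. Families with all these properties exist. Indeed, Serre \cite{Se} proved that $\limsup_{g\to\infty}B_1/g>0$ for every $q$, and we may pass to a subfamily because $\BS(E/K)$ and each $B_d/g$ are bounded. We attach to the family the two numbers
\[
\Delta=b+\sum_{d\ge1}\beta_de_d,\qquad \rho=\sum_{d\ge2}\beta_dq^{-d/2}.
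\]
The first is the error in \eqref{eq.KT}, and the second measures the places which are not rational.

Let $F_i'/F_i$ be the extension defined by $\chi_i$. Its genus is $\kappa g_i+O(1)$, where $\kappa=2+x/2$. We mark the invariants of $(F_i')$ with a prime. Counting split and inert places shows that this family is asymptotically exact, with
\[
\kappa\beta_1'=2\beta_1,\qquad \kappa\beta_d'=\beta_d+\tfrac12\beta_{d/2}\quad(d\ge2),
\]
where the last term is present only for even $d\ge4$. By \eqref{eq.milne}, \eqref{eq.mult} and \eqref{eq.gamma}, the ratio $\BS(E/F_i')$ converges too, and
\begin{equation}\label{eq.b}
\kappa b'=b+\gamma .
\end{equation}
Substituting these values, we find $\kappa\Delta'=\Delta$ and $\kappa\rho'\le(1+\frac1{2q})\rho\le\frac76\rho$. Therefore
\begin{equation}\label{eq.contract}
\frac{\Delta'}{\beta_1'}=\frac12\cdot\frac{\Delta}{\beta_1},\qquad\frac{\rho'}{\beta_1'}\le\frac7{12}\cdot\frac{\rho}{\beta_1}.
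\end{equation}
Repeating the construction finitely many times, we reach a family with $\beta_1>0$ for which $(|\Delta|+\rho)/\beta_1$ is as small as we wish. Since $b=-\beta_1e_1+\Delta+O(\rho)$, this proves the first assertion.

Now suppose that $e_1\ne0$. For a family as just constructed,
\[
b+\gamma=-2\beta_1e_1+\Delta+O(\rho)
\]
is nonzero and has the sign of $-e_1$. Apply the construction once more, with $x$ ranging over $[C,\infty)$. By \eqref{eq.b}, the limit $1+(b+\gamma)/(2+x/2)$ takes every value close enough to $1$ on the required side. \qed

\begin{rema}
Each step multiplies $\beta_1$ by $2/\kappa\le 4/(4+C)$. Iterating indefinitely would thus lead to $\beta_1=0$, which is why the method does not give $\varepsilon=0$ in Theorem \ref{th.const}.
\end{rema}

\subsection{Proof of Theorem \ref{th.main}}

(1) Besides $\chi_i$, choose a second character $\chi_i'$ of $F_i$ by applying Theorem \ref{th.tech} with $n_0+4$ in place of $n_0$. The conductors $P_i$ and $P_i'$ of these characters have different degrees, so they are distinct. Let $K_i/F_i$ be the extension defined by $\chi_i\chi_i'$. Its genus is $(2+x)g_i+O(1)$, and it has $2B_1(F_i)$ places of degree $1$.

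Let $\widetilde K_i/F_i$ be the biquadratic extension defined by $\chi_i$ and $\chi_i'$. Its three quadratic subextensions are ramified, so its constant field is $\F_q$. It ramifies only at $P_i$ and $P_i'$, with ramification index $2$, and both places already ramify in $K_i$. So $\widetilde K_i/K_i$ is unramified. Let $\xi_i$ be its character, and put $\Ec_i=E^{\xi_i}$. This curve has good reduction everywhere.

The representation induced from $\xi_i$ to $F_i$ is $\chi_i\oplus\chi_i'$. Hence
\[
L(\xi_i,T)=L(\chi_i,T)\,L(\chi_i',T),
\]
and the same identity holds for the Euler factors above each place of $F_i$. The zeta function of $F_i$ does not occur in it. By (iii) we have $L(\xi_i,u)\ne0$, so $\Ec_i$ has rank $0$ and finite Tate--Shafarevich group. From \eqref{eq.bsd}, (iii) and \eqref{eq.local} we get
\begin{align}
\log_q|\sha(\Ec_i/K_i)|&=g(K_i)+\log_q|L(\chi_i,u)L(\chi_i',u)|^2+O(1)\label{eq.sha1}\\
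&=g(K_i)-\sum_{d_v\le m}\ \sum_{w\mid v}\log_q\frac{|\Ec_i(\F_w)|}{q^{\deg w}}+O\Big(g(K_i)\frac{\log m}{m}\Big).\label{eq.sha2}
\end{align}
Here $v$ runs over places of $F_i$, and $w$ over places of $K_i$.

Pass to a subfamily for which $(K_i)$ is asymptotically exact and the inner limits in \eqref{eq.KT2} exist. Fix $R\ge2$. For large $i$, the double sum in \eqref{eq.sha2} contains every $w$ of degree at most $R$. The other $w$ in it lie above places $v$ with $R/2<d_v\le m$, and contribute $O(g_i/R)$ by Lemma \ref{lem.small}(b). Dividing by $g(K_i)$, and letting $i\to\infty$ and then $R\to\infty$, we obtain \eqref{eq.KT2}.

\smallskip
(2) By \eqref{eq.sha1} and \eqref{eq.gamma}, the limit equals
\[
1+\frac{2\gamma}{2+x},\qquad\text{where}\quad\gamma=-\beta_1e_1+O(\rho).
\]
As $q$ is odd, there are elliptic curves over $\F_q$ with Frobenius trace $2$ and $-2$ \cite[Thm.~4.1]{Wa}. They have $q-1$ and $q+3$ points, so $e_1<0$ for the first and $e_1>0$ for the second. By \eqref{eq.contract} we may choose $(F_i)$ with $\rho/\beta_1$ so small that $\gamma>0$ in the first case and $\gamma<0$ in the second. As $x$ runs over $[C,\infty)$, the limits then cover a punctured neighbourhood of $1$. \qed

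\subsection{Proof of Theorem \ref{th.fixed}}

We twist $E$ by a supersingular hyperelliptic curve, as Tate and Shafarevich \cite{TS} did for supersingular $E$. In a related family, Griffon and Ulmer \cite{GU} bound the special value from below by Diophantine approximation. We use Dirichlet's theorem to go in the other direction.

Let $Q=q^k$, and let $\chi$ be the character of $\F_q(t)(\sqrt{t^Q-t})/\F_q(t)$. Its conductor has degree $Q+1$, so $h=(Q+1)/2$. Let $\eta_j$ and $\psi_j$ be the quadratic character and the canonical additive character of $\F_{q^j}$. By the Hasse--Davenport relation, $\sum_y\eta_j(y)\psi_j(y)=-\mathfrak g^j$ for a number $\mathfrak g$ with $\mathfrak g^2=\pm q$. The image of $t\mapsto t^Q-t$ on $\F_{q^j}$ is the orthogonal complement of $\F_Q\cap\F_{q^j}$ for the trace form. Hence
\[
s_j(\chi)=\sum_{t\in\F_{q^j}}\eta_j(t^Q-t)=\sum_{a\in\F_Q\cap\F_{q^j}}\ \sum_{y\in\F_{q^j}}\eta_j(y)\psi_j(ay)=-\mathfrak g^j\sum_{a\in\F_Q^\times\cap\F_{q^j}}\eta_j(a).
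\]
Group the elements $a\in\F_Q^\times$ into orbits $\mathbf a$ under $a\mapsto a^q$. With $\zeta=\mathfrak gu$, we obtain
\[
L(\chi,u)=\prod_{\mathbf a}\big(1-\eta_{|\mathbf a|}(a)\,\zeta^{|\mathbf a|}\big).
\]
We have $|\zeta|=1$, and $\zeta^2=\pm\bar\alpha/\alpha$ is not a root of unity because $E$ is ordinary. So $L(\chi,u)\ne0$, and $E^\chi$ has rank $0$.

At most $2\sqrt Q$ elements of $\F_Q$ lie in orbits of length less than $k$. Each sign $\eta_k(a)=\pm1$ therefore occurs for at least $J=\lceil(Q-1-4\sqrt Q)/(2k)\rceil$ orbits of length $k$. For $k$ large, pair $J$ orbits of one sign with $J$ of the other. At most $4\sqrt Q$ factors remain, so
\[
|L(\chi,u)|\le|1-\zeta^{2k}|^{J}\cdot2^{4\sqrt Q}.
\]
By Dirichlet's approximation theorem, $|1-\zeta^{2k}|\le2\pi/k$ for infinitely many $k$. For these $k$, formula \eqref{eq.bsd} gives
\[
\log|\sha(E^\chi/\F_q(t))|\le h\log q-(1+o(1))\,\frac{Q\log k}{k}.
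\]
Since $Q\sim2h$ and $k\log q\sim\log h$, dividing by $h\log q$ proves the theorem. \qed

\end{document}
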